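\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
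\newcommand{\F}{\mathbf F}
\newcommand{\bv}{\mathbf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sss}{\mathrm{ss}}

\begin{document}
\title[Singularities of local deformation rings]{Singularities of $G$-valued local deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group, possibly disconnected, over an extension of $\Z_l$. Bellovin and Gee proved that the $G$-valued deformation rings of a $p$-adic field, with fixed inertial type and (if $l=p$) fixed Hodge type, have generically regular generic fibres. We show that such a generic fibre is semi-log canonical at a point exactly when the obstruction space of the associated Frobenius-semisimple Weil--Deligne representation is a spherical module, and that the adjoint $L$-factor decides which points of codimension one are nodes. We deduce the complete list of groups for which the generic fibres are always semi-log canonical, and the complete list for which they are always seminormal. For $\GL_n$, the first holds exactly when $n\le5$, and the second holds for every $n$.
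\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Local Galois deformation rings enter the proofs of automorphy lifting theorems through the geometry of their generic fibres. The basic fact, which goes back to Kisin~\cite{Kis}, is that these are regular on a dense open subset. They need not be regular everywhere, because components with different monodromy operators can meet. In this paper we determine, for an arbitrary reductive group, when the resulting singularities are mild. We state the results first, and compare them with earlier work in Section~\ref{ss:history}.

Let $K/\Q_p$ be a finite extension with residue field of order $q$. Let $E/\Q_l$ be a finite extension with ring of integers $\cO$ and residue field $\F$; we allow $l=p$. Fix a reductive group $G$ over $\cO$, possibly disconnected, a representation $\rhobar:\Gal_K\to G(\F)$, an inertial type $\tau$, and, if $l=p$, a Hodge type $\bv$. Put
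\[X:=\Spec R_{\rhobar}^{\square,\tau,\bv}[1/l],\]
and write $D_x$ for the Weil--Deligne representation at a point $x\in X$. The main theorem of Bellovin and Gee \cite[Thm.\ 3.3.3, Cor.\ 3.3.5]{BG} says that $X$ is generically regular, reduced, equidimensional, and a local complete intersection, and that a closed point $x$ is regular if and only if the obstruction space $H^2(\ad D_x)$ vanishes.

We will see that a singular point of $X$ is never normal. The standard class of mild non-normal singularities consists of the \emph{semi-log canonical} ones, the higher-dimensional analogues of the nodes of a stable curve. Our main result says exactly where $X$ has this property. For a closed point $x$, let $D_x^{\sss}$ be the Frobenius semisimplification of $D_x$, taken over $\overline E$. Let $S_x$ be a Levi factor of $\Aut(D_x^{\sss})^\circ$; it acts on $M_x:=H^2(\ad D_x^{\sss})$. A module for a connected reductive group is \emph{spherical} if a Borel subgroup has a dense orbit in it.

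\begin{ithm}[Thm.\ \ref{thm:slcX}]\label{thm:A}
For any closed point $x\in X$, the following are equivalent.
\begin{enumerate}
\item $X$ is semi-log canonical at $x$.
\item $M_x$ is a spherical $S_x$-module.
\item If $B\subset S_x$ is a Borel subgroup, then $\dim M_x^{T'}\le\dim Z_B(T')/T'$ for every torus $T'\subset B$.
\end{enumerate}
When they hold, every reduced union of irreducible components of $X$ is seminormal at $x$, and the scheme-theoretic intersection of two such unions is reduced at $x$.
\end{ithm}

We do not assume that $D_x$ is Frobenius semisimple. That (1) depends only on $D_x^{\sss}$ is part of the conclusion.

The proof rests on a scheme-theoretic refinement of the regularity criterion, which holds at every point. It is phrased in terms of the adjoint $L$-factor; see Section~\ref{ss:notation} for our conventions in families.

\begin{ithm}[Thm.\ \ref{thm:condX}]\label{thm:B}
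\leavevmode
\begin{enumerate}
\item At any closed point of $X$, the locus on which the monodromy stays constant is a regular formal branch of $X$. Its scheme-theoretic intersection with the union of the other branches is defined by the single equation $L(1,\ad D)^{-1}=0$.
\item Let $\eta\in X$ have codimension one, and let $e$ be the order of the pole of $L(s,\ad D_\eta)$ at $s=1$. Then $\cO_{X,\eta}$ is regular if $e=0$, is a node if $e=1$, and is not seminormal if $e\ge2$.
\end{enumerate}
\end{ithm}

In particular, $X$ is seminormal if and only if it has at worst nodes in codimension one. The two theorems allow us to decide for which groups ``reduced and generically regular'' can be strengthened with no condition on the point. Write $\fg=\Lie G_{\overline E}$.

\begin{ithm}[Thms.\ \ref{thm:positive} and \ref{thm:negative}]\label{thm:C}
Fix $l$, $p$ and $G$. In what follows ``always'' means for all $K$, $\rhobar$, $\tau$ and $\bv$, over all finite extensions of $E$.
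\begin{enumerate}
\item $X$ is always semi-log canonical if and only if every simple ideal of $\fg$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
\item $X$ is always seminormal if and only if every simple ideal of $\fg$ has type $A_n$, $B_2$ or $B_3$, and the stabiliser in $G$ of each ideal of type $A_n$ with $n\ge5$ acts on that ideal by inner automorphisms.
\item For any $G$, if $l=p$ and $\bv$ is minuscule, then $X$ is semi-log canonical.
\end{enumerate}
\end{ithm}

Thus for $\GL_n$ the scheme $X$ has at worst nodes in codimension one for every $n$, and it is semi-log canonical for $\GL_n$ with $n\le5$ and for $\mathrm{GSp}_4$. No bound on the singularities in codimension one holds for all groups: for symplectic groups, the embedding dimension at such a point can be arbitrarily large (Theorem~\ref{thm:negative}). All of these results also hold with fixed determinant (Remark~\ref{rem:det}). They concern the generic fibre only, and we make no claim about the special fibre.

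\subsection{A brief history}\label{ss:history}
For $\GL_n$, generic regularity was proved by Kisin~\cite{Kis} when $l=p$ and by Gee~\cite{Gee} when $l\ne p$. Hartl and Hellmann~\cite{HH} showed that the relevant moduli of $(\varphi,N)$-modules are reduced and Cohen--Macaulay, and Allen~\cite{All} identified the regular locus for $l=p$. Other groups were considered by Balaji~\cite{Bal} and Bellovin~\cite{Bel}. The general case is due to Bellovin and Gee~\cite{BG}, and independently, for $l\neq p$, to Booher and Patrikis~\cite{BP}. Wang~\cite{Wan} has recently proved a version of generic smoothness on the Emerton--Gee stack.

For $l\ne p$, the complete intersection property was later extended to integral moduli of Langlands parameters \cite{DHKM,FS,Zhu}. Finer results have mostly concerned one component, or one stratum, at a time. Bellovin~\cite{Bel} found a singular component for $\GL_3$, Shotton~\cite{Sho} parametrised the components, and Funck~\cite{Fun} determined which unipotent components are smooth. Funck and Shotton~\cite{FuS} studied the Steinberg component, and Bertoloni Meli, Imai and Youcis~\cite{BMIY} studied the strata of constant monodromy. Our results concern the way in which the components are glued together. We have not found either seminormality or semi-log canonicity of $X$ addressed in the literature.

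\subsection{Some details of the proofs}
As in \cite{BG}, we pass from $X$ to a moduli space of Weil--Deligne representations. Up to smooth factors, this is formally isomorphic to the scheme
\[\cC=\{(a,v)\in\fk_0\times\fk_1:[a,v]=0\}\]
attached to a graded reductive Lie algebra $\fk$. This step is not new: it is a form of the Jordan decomposition of loops used by Ben-Zvi, Chen, Helm and Nadler~\cite{BCHN}, and $\fk_1$ is a Vogan variety (see also~\cite{Han}). We include a proof in the form that we need.

On a slice transverse to an orbit in $\fk_1$, the equations of $\cC$ take the shape $Pw=0$ for a square matrix $P$, so the conductor along the branch $w=0$ is a determinant. If $\cC$ is semi-log canonical, this determinant has log canonical zero divisor. It is pulled back from an adjoint quotient, which is why only $D_x^{\sss}$ matters. A computation of discrepancies then gives the inequalities in Theorem~\ref{thm:A}(3), and the local structure theorem for reductive group actions turns these into sphericity.

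For the converse, a theorem of Luna and Vust shows that the jet groups of $S_x$ have finitely many orbits on the jets of a spherical module. This bounds the dimensions of the jet schemes of $\cC$, and we apply Musta\c t\u a's criterion~\cite{Mus}. Jet schemes have been used in a similar way for moment maps of quivers, for example by Budur~\cite{Bud}.

Section~\ref{s:WD} carries out this analysis. In Section~\ref{s:local} we deduce the theorems above, and in Section~\ref{s:GLn} we make them explicit for general linear and unitary groups.

\subsection{Notation and conventions}\label{ss:notation}
We follow the conventions of \cite{BG} on deformation rings, and use the numbering of its arXiv version. We take $G/G^\circ$ to be finite over $\cO$; this is used only in Lemma~\ref{lem:realise}. We enlarge $E$ whenever convenient. Varieties, groups and Lie algebras are over $k:=\overline E$ unless we say otherwise. Note that $k$ is isomorphic to $\mathbf C$ as a field.

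\subsubsection{Weil--Deligne representations}
If $D=(r,N)$ is a $G$-valued Weil--Deligne representation over an $E$-algebra, we write $\Phi$ for the image under $r$ of a fixed arithmetic Frobenius element, so that $\Ad(\Phi)N=qN$. Put
\[Q(D):=\operatorname{coker}\bigl(\ad N:(\ad D)^{I_K}\to(\ad D)^{I_K}\bigr).\]
This module carries an action of $\Ad\Phi$, its formation commutes with base change, and $H^2(\ad D)$ is the cokernel of $\Ad\Phi-q$ on it. When $Q(D)$ is free, we set
\[L(s,\ad D)^{-1}:=\det(1-q^{-s}\Ad\Phi\mid Q(D)),\]
a polynomial in $q^{-s}$. Over a field this is the usual adjoint $L$-factor, because $\fg$ is self-dual. The order $e(D)$ of its pole at $s=1$ is the multiplicity of $q$ as an eigenvalue of $\Ad\Phi$ on $Q(D)$.

\subsubsection{Singularities}\label{sss:sing}
All schemes whose singularities we discuss are excellent of characteristic zero. A \emph{node} is a local ring whose completed strict henselisation has the form $\kappa[\![z_1,z_2]\!]/(z_1z_2)$ with $\kappa$ a field. A reduced Gorenstein scheme is \emph{semi-log canonical} (slc) if it has at worst nodes in codimension one, and its normalisation, paired with the conductor divisor, is log canonical \cite[Ch.\ 5]{Kol}.

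We use three standard facts about seminormality, for which see~\cite{GT}. A reduced Cohen--Macaulay scheme is seminormal if and only if it is so in codimension one; in particular, slc Gorenstein schemes are seminormal. The conductor of a seminormal ring is a radical ideal of its normalisation. Finally, if a seminormal scheme is the union of two reduced closed subschemes, then their intersection is reduced.

Normalisation, seminormalisation, conductors and log resolutions are compatible with regular base change. So being regular, reduced, seminormal or slc is both preserved and reflected by regular local homomorphisms. This applies to smooth morphisms, completion, extension of the coefficient field, and adjoining power series variables.

\section{Moduli of Weil--Deligne representations}\label{s:WD}

\subsection{A local model}
\begin{defn}
A \emph{graded reductive Lie algebra} is the Lie algebra $\fk$ of a connected reductive group, with a grading $\fk=\bigoplus_{i\in\Z}\fk_i$ for which the centre lies in $\fk_0$. We write $\theta\in[\fk,\fk]$ for the element which acts by $i$ on $\fk_i$, and $H$ for the connected reductive subgroup with Lie algebra $\fh:=\fk_0$. We let $\cC=\cC(\fk)$ be the closed subscheme of $\fh\times\fk_1$ defined by $[a,v]=0$.
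\end{defn}

Fix a finite Galois extension $L/K$, and let $Y$ be the scheme over $k$ of Weil--Deligne representations $(\tau,\Phi,N)$ which are trivial on $I_L$ \cite[\S2.1]{BG}. Let $D=(\tau,\Phi,N)\in Y(k)$. Write $Z=Z_G(\tau)^\circ$ and $\fz=\Lie Z$, and let $\Phi=\Phi_s\Phi_u$ be the Jordan decomposition. A power of $\Phi$ centralises the finite group $\tau(I_K)$, so $\Phi_u\in Z$. By definition $D^{\sss}=(\tau,\Phi_s,N)$. Put
\[\fk_i=\{y\in\fz:\Ad(\Phi_s)y=q^iy\},\qquad \fk(D)=\bigoplus_i\fk_i,\qquad a_0=\log\Phi_u.\]

\begin{lem}\label{lem:kD}
We have $\fk(D)=\fg^\Gamma$ for a reductive subgroup $\Gamma\subset G$, and $\fk(D)$ is a graded reductive Lie algebra. Moreover $(a_0,N)\in\cC(\fk(D))$, the group $\Aut(D^{\sss})^\circ$ is the identity component of the stabiliser $H_N$, and $H^2(\ad D^{\sss})=\fk_1/[\fh,N]$.
\end{lem}
\begin{proof}
The Zariski closure $C$ of $\Phi_s^{\Z}$ is diagonalisable and normalises $\tau(I_K)$. Let $C'\subset C$ be the common kernel of the characters which send $\Phi_s$ into $q^{\Z}$, and take $\Gamma=\tau(I_K)C'$. Then $\Gamma$ is reductive, hence so is its centraliser, whose Lie algebra is $\fk(D)$. Elements of nonzero degree are nilpotent, so the centre lies in degree zero. The other assertions follow from the definitions.
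\end{proof}

Call two complete local $k$-algebras \emph{equivalent} if they become isomorphic after adjoining finitely many power series variables to each. If they carry Weil--Deligne representations, we also ask that these become conjugate.

\begin{prop}\label{prop:model}
The ring $\widehat\cO_{Y,D}$, with its universal family, is equivalent to the completed local ring of $\cC(\fk(D))$ at $(a_0,N)$, with the family $(\tau,\Phi_s\exp(a),v)$.
\end{prop}
\begin{proof}
The orbit map $G^\circ\to\Hom(I_K/I_L,G)$ through $\tau$ is smooth, because $H^1(I_K/I_L,\fg)=0$. The pullback of $Y$ along it is the product of $G^\circ$ with the fibre of $Y$ over $\tau$. We may therefore replace $Y$ by this fibre, which near $D$ is
\[\{(\Phi',v)\in\Phi_sZ\times\fz:\Ad(\Phi')v=qv\}.\]
The map $Z\times H\to\Phi_sZ$, $(z,g)\mapsto z\Phi_sgz^{-1}$, is smooth at $(1,\Phi_u)$, since $(\Ad\Phi^{-1}-1)\fz+\fh=\fz$. Pulling back along it, we may similarly restrict to $\Phi'=\Phi_sg$ with $g\in H$.

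The operator $\Ad(\Phi_sg)-q$ preserves each eigenspace of $\Phi_s$ in $\fz$, and for $g$ near $\Phi_u$ it is invertible on all of them except $\fk_1$. So the equations become $v\in\fk_1$ and $\Ad(g)v=v$. Finally, $\exp$ identifies the formal neighbourhoods of $a_0\in\fh$ and $\Phi_u\in H$. On them $\Ad(\exp a)-1$ is the product of $\ad a$ and an invertible operator commuting with it, because $a_0$ is nilpotent.
\end{proof}

\subsection{Slices and the conductor}\label{ss:slices}
For the rest of this section $\fk$ is any graded reductive Lie algebra. By theorems of Vinberg~\cite{Vin76,Vin79}, $H$ has finitely many orbits on $\fk_1$, and every $v\in\fk_1$ lies in an $\fsl_2$-triple $(v,h,f)$ with $h\in\fk_0$ and $f\in\fk_{-1}$ (the zero triple if $v=0$).

Fix $v$ and such a triple. Let $S$ be the identity component of the centraliser of the triple in $H$, let $T\subset S$ be a maximal torus, and write $\fs$ and $\ft$ for their Lie algebras. Then $S$ is a Levi factor of $H_v^\circ$: we have $\fh_v=\fs\oplus\fu_v$, where $\fu_v$ is the sum of the eigenspaces of $\ad h$ with positive eigenvalue. Put
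\[M=\fk_1\cap\ker(\ad f),\qquad \zeta=\theta-h/2.\]
Then $\fk_1=[\fh,v]\oplus M$, and $\zeta$ lies in the centre of $\fs$. We identify $M$ with $\fk_1/[\fh,v]$, which makes it an $H_v$-module. Since $\fs$ is the centraliser of $\zeta$ in the centraliser of the triple in $\fk$, the subalgebra $\ft$ is a Cartan subalgebra of the latter as well.

Let $V_d$ be the irreducible $\fsl_2$-module of dimension $d$, and write $\fk=\bigoplus_dV_d\otimes U_d$. The element $h$ acts by $1-d$ on a lowest weight vector of $V_d$, so
\begin{equation}\label{eq:M}
M\cong\bigoplus_{d\ge1}\ker\Bigl(\zeta-\frac{d+1}2\Bigm|U_d\Bigr)
\end{equation}
as $S$-modules. In particular, \emph{every weight $\lambda$ of $T$ on $M$ satisfies $\lambda(\zeta)\ge1$}.

For $a\in\fh_v$ put $\delta(a)=\det(a\mid M)$. This polynomial is nonzero, because $\delta(\zeta)\ne0$. As $\fu_v$ kills the composition factors of $M$, the characteristic polynomial of $a$ on $M$ depends only on the image of $a$ under
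\[\fh_v\to\fs\to\fc:=\fs/\!\!/S.\]
Thus $\delta$ comes from a function $\bar\delta$ on $\fc$, whose pullback to $\ft$ is the product of the weights of $M$. Recall that $\fs\to\fc$ is flat and surjective, and is smooth at the regular elements~\cite{Kos}.

\begin{prop}\label{prop:slice}
The scheme $\cC$ is a reduced complete intersection of dimension $\dim\fh$. Let $a_0\in\fh_v$, let $\cR$ be the completed local ring of $\fh_v\times M$ at $(a_0,0)$, and write $(a,w)$ for its tautological point.
\begin{enumerate}
\item There is a matrix $P\in\End(M)\otimes\cR$, reducing modulo $w$ to the action of $a$ on $M$, such that $\widehat\cO_{\cC,(a_0,v)}$ is equivalent to $A:=\cR/(Pw)$.
\item The coordinates of $w$ generate a minimal prime $\fp$ of $A$, and $A/\fp=\widehat\cO_{\fh_v,a_0}$ is a direct factor of the normalisation of $A$. The images in $A/\fp$ of $\Ann\fp$ and of the conductor are both equal to $(\delta)$.
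\end{enumerate}
\end{prop}
\begin{proof}
The part of $\cC$ over $Hv$ is the vector bundle $H\times^{H_v}\fh_v$, of dimension $\dim\fh$. There are finitely many orbits, so $\cC$ is a complete intersection, and its components are the closures of these bundles. The point $(\zeta,v)$ is smooth, because $[\fh,v]+[\zeta,M]=\fk_1$. (It is the Lie algebra form of the smooth points constructed in \cite[\S2.3]{BG}.) Hence $\cC$ is reduced.

Let $M^\circ\subset M$ be the $S$-stable open neighbourhood of $0$ on which $[\fh,v+w]+M=\fk_1$. The map
\begin{equation}\label{eq:slice}
H\times M^\circ\to\fk_1,\qquad(g,w)\mapsto\Ad(g)(v+w),
\end{equation}
is smooth, and the pullback of $\cC$ along it is the product of $H$ with the scheme $\{(y,w)\in\fh\times M^\circ:[y,v+w]=0\}$. The latter therefore has dimension $\dim\fh_v$. Choose a complement $\fh'$ to $\fh_v$ in $\fh$, write $y=a+b$ accordingly, and let $\pi'$ and $\pi$ be the projections of $\fk_1$ to $[\fh,v]$ and $M$. The equations read
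\[\pi'[b,v+w]=-\pi'[a,w],\qquad \pi[a+b,w]=0.\]
The map $b\mapsto[b,v]$ is an isomorphism $\fh'\to[\fh,v]$. So the first equation has a unique solution $b$ over $\cR$, and this solution vanishes modulo $w$. Taking $P=\pi\circ\ad(a+b)|_M$ proves (1).

Since $\dim A=\dim\fh_v$, the prime $\fp$ is minimal and the entries of $Pw$ form a regular sequence in $\cR$. Wiebe's lemma \cite[Cor.\ 2.3.10]{BH} states that if $w$ and $Pw$ are regular sequences of the same length, then $(Pw):(w)=(Pw,\det P)$. Thus $\Ann\fp$ is generated by $\det P$, whose image in $A/\fp$ is $\delta$. The ring $A/\fp$ is regular, so the normalisation of $A$ has the form $A/\fp\times A'$. An element $(c,0)$ lies in the conductor if and only if it lies in $A$, and the elements of $A$ of this form are those of $\Ann\fp$.
\end{proof}

\subsection{Points of codimension one}
For a point $(a,v)$ of $\cC$, closed or not, let $e(a,v)$ be the multiplicity of $0$ as an eigenvalue of $a$ on $\fk_1/[\fh,v]$. It vanishes at the generic points of $\cC$.

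\begin{defn}
We say that $v\in\fk_1$ is \emph{good} if the weights of $T$ on $M$, listed with multiplicity, are pairwise linearly independent.
\end{defn}

This is the condition familiar from the work of Goresky, Kottwitz and MacPherson~\cite{GKM} on torus actions.

\begin{prop}\label{prop:codim1}
A point $\eta\in\cC$ of codimension one is regular if $e(\eta)=0$, is a node if $e(\eta)=1$, and is not seminormal if $e(\eta)\ge2$. If every $v\in\fk_1$ is good, then $\cC$ is seminormal. Otherwise $\cC$ is not seminormal at the origin.
\end{prop}
\begin{proof}
Consider first a closed point $(a_0,v)$, with the notation of Proposition~\ref{prop:slice}. If $e(a_0,v)=0$, then $P$ is invertible and $A$ is regular. Suppose that $e(a_0,v)=1$. Row and column operations over $\cR$ bring $P$ to the form $\operatorname{diag}(1,\dots,1,\det P)$, so
\[A=\cR/(w_1,\dots,w_{m-1},w_m\det P)\]
for some minimal set of generators $w_1,\dots,w_m$ of $(w)$. The polynomial $\delta(a_0+t\zeta)$ has a simple zero at $t=0$, because $\zeta$ is central in $\fs$ and invertible on $M$. So $w_1,\dots,w_m,\det P$ are part of a regular system of parameters, and $A\cong k[\![z_1,z_2,\dots]\!]/(z_1z_2)$. Applying this at general closed points of $\overline{\{\eta\}}$ settles the cases $e(\eta)\le1$.

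The points of codimension one with $e\ge1$ which lie over $Hv$ come from the irreducible components $\Sigma$ of $\{\delta=0\}\subset\fh_v$. Since $\fh_v\to\fc$ is flat and surjective, each $\Sigma$ dominates the image in $\fc$ of a hyperplane $\ker\lambda\subset\ft$, where $\lambda$ is a weight of $M$, and every such hyperplane occurs. The value $e$ at the generic point of $\Sigma$ is the number of weights of $M$ proportional to $\lambda$.

The roots of $S$ vanish on $\zeta$, while $\lambda$ does not. Hence $\ft\to\fc$ is \'etale at the generic point of $\ker\lambda$, and $\bar\delta$ vanishes to order $e$ along its image. So $\delta$ vanishes to order at least $e$ along $\Sigma$. If $e\ge2$, Proposition~\ref{prop:slice}(2) shows that the conductor is not radical there, and the point is not seminormal.

As $\cC$ is Cohen--Macaulay, we conclude that it is seminormal if and only if every $v$ is good. The non-seminormal locus is closed and stable under scaling, so it contains the origin if it is nonempty.
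\end{proof}

\subsection{Semi-log canonical points}
We keep the notation of Section~\ref{ss:slices}. Let $B\subset S$ be a Borel subgroup with Lie algebra $\fb$, and consider the condition
\begin{equation}\label{eq:ineq}
\dim M^{T'}\le\dim\fb^{T'}-\dim T'\quad\text{for every torus }T'\subset B.
\end{equation}

\begin{thm}\label{thm:slcC}
Let $a_0\in\fh_v$ be nilpotent. Then the following are equivalent: $\cC$ is slc at $(a_0,v)$; condition \eqref{eq:ineq} holds; $M$ is a spherical $S$-module. When they hold, every reduced union of formal branches of $\cC$ at $(a_0,v)$ is seminormal.
\end{thm}

The theorem follows from the next three statements.

\begin{lem}
If $\cC$ is slc at $(a_0,v)$ for some nilpotent $a_0\in\fh_v$, then \eqref{eq:ineq} holds.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:slice}, the pair $(\fh_v,\divi\delta)$ is log canonical at $a_0$. Hence $(\fs,\divi\delta|_{\fs})$ is log canonical at the image of $a_0$, which is nilpotent. The log canonical locus is open, and the regular nilpotent elements are dense in the nilpotent cone, so this pair is log canonical at a regular nilpotent element. The map $\fs\to\fc$ is smooth there. Thus $(\fc,\divi\bar\delta)$ is log canonical at $0$, and by homogeneity everywhere.

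The ramification divisor of $\ft\to\fc$ is the sum of the root hyperplanes. Log canonicity is preserved by crepant pullback along finite maps, with no effectivity assumption on the boundary \cite[Prop.\ 5.20]{KM}. Therefore all log discrepancies of the pair
\[\Bigl(\ft,\ \sum_\lambda\ker\lambda-\sum_{\alpha>0}\ker\alpha\Bigr)\]
are nonnegative. Here $\lambda$ runs over the weights of $M$, with multiplicity, and $\alpha$ over the positive roots of $S$.

To prove \eqref{eq:ineq} we may assume that $T'\subset T\subset B$. If $T'=T$, then both sides are zero. Otherwise, the divisor obtained by blowing up $\Lie T'\subset\ft$ has log discrepancy
\[\dim T-\dim T'-\dim M^{T'}+\#\{\alpha>0:\alpha|_{T'}=1\}.\]
This equals $\dim\fb^{T'}-\dim T'-\dim M^{T'}$.
\end{proof}

\begin{lem}
If \eqref{eq:ineq} holds, then $M$ is spherical.
\end{lem}
\begin{proof}
We use the local structure theorem of Brion, Luna and Vust, in the form given in \cite[\S2]{Kno} and \cite[\S4]{Tim}. It provides a parabolic subgroup of $S$ containing $B$, with unipotent radical $R_u$ and a Levi factor $S_1$, and an $S_1$-stable locally closed subvariety $\Sigma\subset M$, such that $R_u\times\Sigma\to M$ is an open immersion and $[S_1,S_1]$ acts trivially on $\Sigma$.

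Let $S_0$ be the kernel of the action of $S_1$ on $\Sigma$. The torus $S_1/S_0$ acts faithfully on the irreducible variety $\Sigma$, so a general point $z\in\Sigma$ has stabiliser $B_z=B\cap S_0$. Choose a maximal torus of $B\cap S_1$, and let $T'$ be the identity component of its intersection with $S_0$. No root of $S_1$ is trivial on $T'$, because $S_0\supset[S_1,S_1]$. Hence $\fb_z^{T'}=\Lie T'$.

The torus $T'$ acts trivially on $M/\fb z$, since this is a quotient of the tangent space to $\Sigma$ at $z$. Taking $T'$-invariants in the exact sequence
\[0\to\fb_z\to\fb\to M\to M/\fb z\to0\]
gives $\dim M/\fb z=\dim M^{T'}-\dim\fb^{T'}+\dim T'\le0$. So $Bz$ is dense in $M$.
\end{proof}

\begin{prop}\label{prop:jets}
Suppose that $M$ is spherical, and let $\Omega\subset\fk_1$ be the image of \eqref{eq:slice}, an open neighbourhood of $v$. Then $\cC_\Omega:=\cC\cap(\fh\times\Omega)$ is slc, and at each of its closed points every reduced union of formal branches is seminormal.
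\end{prop}
\begin{proof}
Write $J_m$ for the $m$th jet scheme, whose $k$-points are the points over $k[t]/(t^{m+1})$. We claim that $J_mS$ has finitely many orbits on $J_mM$. A spherical variety has finitely many orbits, and each of them is spherical~\cite{Tim}. By a theorem of Luna and Vust (\cite{LV}; see also \cite{GN}), if $O$ is a spherical homogeneous space for $S$, then the orbits of $S(k[\![t]\!])$ on $O(k(\!(t)\!))$ are indexed by a subset of a lattice. So $S(k[\![t]\!])$ has countably many orbits on $M(k(\!(t)\!))$, hence on its subset $M(k[\![t]\!])$, and hence on the quotient $J_mM(k)$. As $k$ is uncountable, every irreducible closed stable subset of $J_mM$ then contains a dense orbit. The claim follows by noetherian induction.

The map $H\times M^\circ\to\Omega$ is smooth and surjective, so it is surjective on jets. Since $S$ fixes $v$, the claim shows that $J_mH$ has finitely many orbits on $J_m\Omega$. Now $J_m\fh=\Lie J_mH$, and the fibre of $J_m\cC_\Omega\to J_m\Omega$ over a point is the Lie algebra of its stabiliser. The preimage of each orbit therefore has dimension $\dim J_mH$, and so
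\[\dim J_m\cC_\Omega=(m+1)\dim\fh\qquad\text{for all }m\ge0.\]

Musta\c t\u a's theorem \cite[Thm.\ 0.1]{Mus} states that, for a closed subscheme $\mathcal Y$ of a smooth variety $\mathcal X$ and $c>0$, the pair $(\mathcal X,c\mathcal Y)$ is log canonical if and only if $\dim J_m\mathcal Y\le(m+1)(\dim\mathcal X-c)$ for all $m$. We take $\mathcal X=\fh\times\Omega$ and $c=\dim\fk_1$, which we may assume to be positive. Thus $(\mathcal X,c\,\cC_\Omega)$ is log canonical.

Let $f_1,\dots,f_c$ be general linear combinations of the $c$ equations of $\cC$; they also define $\cC$. On a log resolution of $(\mathcal X,\cC_\Omega)$, let $F$ be the divisor defined by the ideal of $\cC_\Omega$. Then $\divi f_i$ pulls back to $F+F_i$, where the $F_i$ are general members of a base point free linear system. By Bertini's theorem, the $F_i$ are smooth and have simple normal crossings with each other, with $F$, and with the exceptional divisors. Hence $(\mathcal X,\sum_i\divi f_i)$ is log canonical. The scheme $\cC_\Omega$ is generically smooth of codimension $c$, so each of its components is a log canonical centre of this pair. The same is true after any \'etale base change of $\mathcal X$.

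Any reduced union of log canonical centres of a log canonical pair is Du Bois, and in particular seminormal \cite[Thm.\ 1.4]{KK}. Applying this on an \'etale neighbourhood in which the formal branches at a given point become irreducible components proves the assertion about branches. It also shows that $\cC_\Omega$ is Du Bois and seminormal. Finally, a seminormal Gorenstein scheme of finite type with Du Bois singularities is slc \cite[Thm.\ 4.2]{Doh}.
\end{proof}

\subsection{Dependence on the Dynkin type}

\begin{prop}\label{prop:small}
\leavevmode
\begin{enumerate}
\item If $\fk_i=0$ for all $i\ge2$, or if all simple ideals of $\fk$ have type $A_1,\dots,A_4$ or $B_2$, then $\cC$ is slc.
\item If all simple ideals of $\fk$ have type $A_n$, $B_2$ or $B_3$, then $\cC$ is seminormal.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose a Borel subalgebra of $\fk$ lying between $\fk_{\ge1}$ and $\fk_{\ge0}$. A Borel subgroup has finitely many orbits on any abelian ideal of its Lie algebra contained in the nilradical~\cite{PR}. In types $A_1,\dots,A_4$ and $B_2$ it has finitely many orbits on the whole nilradical, by a theorem of Kashin~\cite{Kas}. Under either hypothesis it therefore has finitely many orbits on $\fk_{\ge1}/\fk_{\ge2}=\fk_1$, on which it acts through a Borel subgroup of $H$. So $\fk_1$ is spherical. Now apply Proposition~\ref{prop:jets} with $v=0$, for which $S=H$ and $M=\Omega=\fk_1$.

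For (2) we must show that every $v$ is good. This can be checked one simple ideal at a time, and does not depend on the centre. By \eqref{eq:M}, the multiplicity of a weight $\lambda$ in $M$ is the multiplicity of $V_{2\lambda(\zeta)-1}$ in the $\lambda$-weight space of $\fk$. All weights of $M$ are positive on $\zeta$, so we need only exclude repeated weights and positive multiples.

Let $\fk=\fgl(W)$. Then $W=\bigoplus_iW_i$, where each $W_i$ is an irreducible $\fsl_2$-module on which $\ft$ acts by a weight $\epsilon_i$, and the $\epsilon_i$ are a basis of $\ft^*$. The nonzero weights of $\fk$ are the $\epsilon_i-\epsilon_j$, and none is a positive multiple of another. Their weight spaces $W_i\otimes W_j^*$ are multiplicity free by the Clebsch--Gordan rule. So $v$ is good.

Let $\fk=\fso(W)=\bigwedge^2W$ with $\dim W=5$ or $7$. Now $W=W_0\oplus\bigoplus_{i\ge1}(W_i\oplus W_i^*)$, with $W_i$ and $\epsilon_i$ as before for $i\ge1$. The zero weight space $W_0$ is a sum of an odd number of distinct irreducible modules of odd dimension. It is irreducible, because $1+3+5>7$. The weight spaces for $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ and $\pm2\epsilon_i$ are $W_i\otimes W_j$, $W_0\otimes W_i$ and $\bigwedge^2W_i$, all of which are multiplicity free. It remains to see that $\lambda=\pm\epsilon_i$ and $2\lambda$ cannot both occur in $M$. If they did, then $z=\lambda(\zeta)\ge1$ and $V_{4z-1}\subset\bigwedge^2W_i$. Since $\dim W_i\le3$, this forces $z=1$, $W_i=V_3$ and $W_0=V_1$. But then $W_0\otimes W_i=V_3$ does not contain $V_{2z-1}=V_1$.
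\end{proof}

\begin{prop}\label{prop:large}
Let $\fk$ be a simple Lie algebra.
\begin{enumerate}
\item Unless $\fk$ has type $A_n$, $B_2$ or $B_3$, it has a grading for which $\cC$ is not seminormal at the origin.
\item Unless $\fk$ has type $A_1,\dots,A_4$ or $B_2$, it has a grading for which $\cC$ is not slc at the origin.
\item For every $r\ge1$ there is a graded symplectic Lie algebra for which $\cC$ has a point of codimension one, specialising to the origin, whose local ring has embedding dimension greater than $r$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with (1) in types $C_3$, $B_4$, $D_4$ and $G_2$. In the first three cases, take the $\fsl_2$-triples whose Jordan types on the standard representation are $(2,2,2)$, $(3,3,3)$ and $(3,2,2,1)$. In type $G_2$ take the triple of a long root. In each case the centraliser of the triple is a copy of $\fsl_2$. Let $U$ be its three-dimensional representation in the first two cases, and its two-dimensional representation in the last two. The table gives the decomposition of $\fk$, and the eigenvalues on $U$ of an element $\zeta$ of the centraliser.
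\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
&\fk&\zeta\\ \hline
C_3&(V_3\otimes\Sym^2U)\oplus(V_1\otimes U)&1,0,-1\\
B_4&(V_3\otimes\Sym^2U)\oplus((V_1\oplus V_5)\otimes U)&1,0,-1\\
D_4&V_3^{\oplus3}\oplus(V_1\otimes\Sym^2U)\oplus((V_2^{\oplus2}\oplus V_4)\otimes U)&\pm3/2\\
G_2&V_3\oplus(V_1\otimes\Sym^2U)\oplus(V_2\otimes\Sym^3U)&\pm1/2
\end{array}\]
In each row $\theta=\zeta+h/2$ has integral eigenvalues on $\fk$, so it defines a grading with $v\in\fk_1$. Formula \eqref{eq:M} gives $\dim M=2$, while $\dim T=1$. So $v$ is not good.

Every other algebra in (1) has a Levi subalgebra $\fl$ of one of these four types. Extend the grading from $[\fl,\fl]$ to $\fk$ by giving the remaining simple roots degree zero, and keep the same triple. We can take $\ft$ to be the sum of the centre of $\fl$ and the previous $\ft$. The two weights on $M\cap\fl$ vanish on that centre, so they are still proportional. Now (1) follows from Proposition~\ref{prop:codim1}.

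Given (1), it remains to prove (2) for $B_3$ and for $A_n$ with $n\ge5$. We take $v=0$ and check that \eqref{eq:ineq} fails. For $\fso_7$, grade the standard representation with consecutive pieces of dimensions $(2,3,2)$; then $\dim\fk_1=6$ and $\dim\fb=5$. For $\fsl_6$, use $(1,2,2,1)$; then $\dim\fk_1=8$ and $\dim\fb=7$. For larger $n$, extend this grading from a Levi subalgebra of type $A_5$, and let $T'$ be the connected centre of the Levi subgroup.

For (3), let $\fk=\fsp(W)=\Sym^2W$, where
\[W=V_2\oplus V_4\oplus\dots\oplus V_{2r-2}\oplus(V_{2r}\otimes U)\]
and $U$ is an orthogonal space of dimension three. The centraliser of the triple is $\fso(U)$. Let $\zeta$ have eigenvalues $r,0,-r$ on $U$. Again $\theta=\zeta+h/2$ defines a grading, and $\fs=k\zeta$. The least positive eigenvalue of $\zeta$ on $\fk$ is $r$. Its eigenspace is $V_{2r}\otimes(V_2\oplus\dots\oplus V_{2r})$, which contains $V_{2r-1}$ with multiplicity $r$. So the $r$-eigenspace of $\zeta$ in $M$ has dimension $r$. It is killed by $\fu_v$, because $\zeta$ has negative eigenvalues on $\fu_v$. At the generic point of the divisor $\fu_v\subset\fh_v$, the matrix $P$ therefore has corank at least $r$, and the equations $Pw=0$ define a local ring of embedding dimension at least $r+1$. The corresponding divisor in $\cC$ is stable under scaling, so its closure contains the origin.
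\end{proof}

\section{Local deformation rings}\label{s:local}

\subsection{Singularities at a point}
We return to $X=\Spec R_{\rhobar}^{\square,\tau,\bv}[1/l]$, and choose $L$ so that $\tau$ is trivial on $I_L$. For a closed point $x$, fix an $E$-embedding of its residue field $E_x$ in $k$, and put $A_x=\widehat\cO_{X,x}\mathbin{\widehat\otimes}_{E_x}k$.

The morphism from $X$ to the stack of Weil--Deligne representations is formally smooth after completion at $x$ \cite[Prop.\ 3.3.2]{BG}, and over $k$ this stack is $[Y/G]$ \cite[Lem.\ 2.1.3]{BG}. Hence $A_x$ is equivalent to $\widehat\cO_{Y,D_x}$. By Proposition~\ref{prop:model},
\begin{equation}\label{eq:transfer}
A_x\text{ is equivalent to }\widehat\cO_{\cC(\fk(D_x)),(a_0,N)},
\end{equation}
compatibly with the Weil--Deligne representations over these rings. By Section~\ref{sss:sing}, we can use \eqref{eq:transfer} to pass all the properties under discussion between $X$ and $\cC$.

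\begin{thm}\label{thm:slcX}
For any closed point $x\in X$, the three conditions of Theorem~\ref{thm:A} are equivalent. If they hold, and $X_1$, $X_2$ are reduced unions of irreducible components of $X$, then $X_1$ is seminormal at $x$ and $X_1\cap X_2$ is reduced at $x$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:kD}, the pair $(S_x,M_x)$ is the pair $(S,M)$ attached to $v=N$. The element $a_0$ is nilpotent, so the equivalence follows from Theorem~\ref{thm:slcC} and \eqref{eq:transfer}. Under \eqref{eq:transfer}, a reduced union of components of $X$ corresponds to a reduced union of formal branches of $\cC$. So $X_1$ and $X_1\cup X_2$ are seminormal at $x$, and the latter fact implies that $X_1\cap X_2$ is reduced there.
\end{proof}

Let $D$ be the family over $\widehat\cO_{X,x}$. By the locus of \emph{constant monodromy} we mean the largest quotient $\widehat\cO_{X,x}/\fp_x$ over which $Q(D)$ becomes free. The ideal $\fp_x$ is a Fitting ideal of $Q(D)$.

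\begin{thm}\label{thm:condX}
\leavevmode
\begin{enumerate}
\item For every closed point $x$, the ideal $\fp_x$ is a minimal prime, the ring $\widehat\cO_{X,x}/\fp_x$ is regular, and the image of $\Ann\fp_x$ in this ring is generated by $L(1,\ad D)^{-1}$.
\item A point $\eta\in X$ of codimension one is regular if $e(D_\eta)=0$, is a node if $e(D_\eta)=1$, and is not seminormal if $e(D_\eta)\ge2$.
\end{enumerate}
\end{thm}
\begin{proof}
Fitting ideals and annihilators commute with flat base change. So we may check (1) on the ring $A$ of Proposition~\ref{prop:slice}, with $v=N$ and with the family $(\tau,\Phi_s\exp(a+b),v+w)$. The module $Q(D)$ decomposes according to the eigenvalues of $\Phi_s$. The summand for the eigenvalue $q$ is
\[Q_1=(\fk_1\otimes A)/[\fh\otimes A,v+w].\]
On the other summands $1-q^{-1}\Ad\Phi$ is invertible. On $Q_1$ it is the product of $\ad(a+b)$ and an invertible operator commuting with it.

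Certainly $Q(D)$ is free modulo $w$. Conversely, suppose that it is free over a nonzero quotient $A'$ of $A$. Then $M\otimes A'\to Q_1\otimes_AA'$ is an isomorphism, because it is one over the residue field. It kills $[\zeta,w]=[\zeta,v+w]$, and $\zeta$ is invertible on $M$, so $w=0$ in $A'$. Thus the locus of constant monodromy is $w=0$. On it $L(1,\ad D)^{-1}$ is a unit multiple of $\delta$, and (1) follows from Proposition~\ref{prop:slice}(2).

For (2), choose a closed point $x$ in the closure of $\eta$. In a ring which is a power series ring over both sides of \eqref{eq:transfer}, choose a prime of height one lying over $\eta$. Its image $\eta'\in\cC$ has codimension at most one, and the decomposition of $Q(D)$ used above shows that $e(\eta')=e(D_\eta)$. The local ring at the chosen prime receives regular local homomorphisms from both $\cO_{X,\eta}$ and $\cO_{\cC,\eta'}$. If $\eta'$ is a generic point, then it is regular and $e(\eta')=0$. Otherwise we apply Proposition~\ref{prop:codim1}.
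\end{proof}

Since $\widehat\cO_{X,x}$ is reduced, $\Ann\fp_x$ is the ideal of the union of the other branches, so we have proved Theorem~\ref{thm:B}. Part (1) also shows that a closed point with only one formal branch is regular, so that a singular point is never normal.

\begin{rem}\label{rem:det}
The same results hold for the fixed determinant rings $R_{\rhobar}^{\square,\tau,\bv,\psi}$ of \cite{BG}. Indeed, if $Z_G$ is the centre of $G_E$, then $Z_G\to G_E^{\mathrm{ab}}$ is \'etale. So every lift of $\rho_x$ to an Artinian $E_x$-algebra is uniquely a product $\rho'\chi$, where $\rho'$ has determinant $\psi$ and $\chi$ is a $Z_G$-valued lift of the trivial character. It has type $(\tau,\bv)$ if and only if $\rho'$ does and $\chi$ is unramified. Hence $A_x$ is a power series ring over its fixed determinant analogue, and twisting by $\chi$ does not change the adjoint representation.
\end{rem}

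\subsection{Conditions on the group and the Hodge type}
If $l=p$, let $h(\bv)$ be the average, over the embeddings $\sigma:K\hookrightarrow k$, of the largest weight of the cocharacter $\bv_\sigma$ on $\fg$. We call $\bv$ \emph{minuscule} if each of these largest weights is at most $1$.

\begin{thm}\label{thm:positive}
\leavevmode
\begin{enumerate}
\item If all simple ideals of $\fg$, or merely all those of $\Lie Z_G(\tau)$, have type $A_1,\dots,A_4$ or $B_2$, then $X$ is slc.
\item If $G$ satisfies the condition of Theorem~\ref{thm:C}(2), then $X$ is seminormal, and has at worst nodes in codimension one.
\item If $l=p$ and $h(\bv)<2$, then $X$ is slc.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x$ be a closed point and put $\fk=\fk(D_x)$. By \eqref{eq:transfer} and Theorem~\ref{thm:condX}(2), it suffices to verify the relevant hypothesis of Proposition~\ref{prop:small}.

The types $A_1,\dots,A_4,B_2$ are exactly those with a faithful representation of dimension at most $5$. A simple subalgebra of a reductive Lie algebra embeds in one of its simple ideals. As $\fk\subset\Lie Z_G(\tau)\subset\fg$, this proves (1).

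For (2), write $\fk=\fg^\Gamma$ as in Lemma~\ref{lem:kD}. Each simple ideal of $\fk$ is isomorphic to an ideal of $(\fg')^{\Gamma'}$, where $\fg'$ is a simple ideal of $\fg$ and $\Gamma'$ is its stabiliser in $\Gamma$. If $\fg'$ has type $A_1,\dots,A_4$ or $B_2$, we argue as in (1). If $\fg'=\fsl_n$ and $\Gamma'$ acts by inner automorphisms, then $\fgl_n^{\Gamma'}$ is a product of matrix algebras, so only type $A$ occurs. If $\fg'=\fso_7$, then $\Gamma'$ acts through $\mathrm{SO}_7$. Decomposing the standard representation shows that $(\fg')^{\Gamma'}$ is a product of algebras $\fgl_a$, $\fso_b$ with $b\le7$, and $\fsp_{2c}$. Here $2c$ is the multiplicity of a symplectic irreducible constituent, so $4c\le7$. Only types $A$, $B_2$ and $B_3$ occur.

For (3), consider the part of smallest slope in $D_{\mathrm{st}}^L(\ad\rho_x)$. It is stable under $\varphi$, $N$ and the coefficients, and after extension of scalars to $L$ it is free over $L\otimes_{\Q_p}E_x$. The average jump of its Hodge filtration is therefore at least $-h(\bv)$. By weak admissibility, its slope is at least $-h(\bv)>-2$. An eigenvalue $q^i$ of $\Ad\Phi$ corresponds to the slope $-i$, so $\fk_i=0$ for $i\ge2$.
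\end{proof}

\subsection{Sharpness}
To finish the proof of Theorem~\ref{thm:C}, we realise the gradings of Proposition~\ref{prop:large} by Galois representations.

\begin{lem}\label{lem:realise}
Let $\fg'$ be a simple ideal of $\fg$, and let $\fk'$ be a graded Lie algebra. Suppose that either $\fk'\cong\fg'$; or that $\fk'\cong\fsp_6$, $\fg'\cong\fsl_n$ with $n\ge6$, and some element of $G$ induces an outer automorphism of $\fg'$. Then for every $p$ there are $K$, $\rhobar$, $\tau$, $\bv$ and a closed point $x\in X$ such that $N=0$, $\fk(D_x)\cong\fk'\times\fk''$ for some $\fk''$, and $a_0\in\fk''$. If $p\ne l$, any $K$ can be used.
\end{lem}
\begin{proof}
Enlarge $E$ so that $G^\circ$ is split and $G(\cO)$ meets every component of $G$. In the first case put $g=1$. In the second, let $J\in\GL_n(\Z)$ be the block sum of a standard symplectic matrix of size $6$ and an identity matrix. The outer automorphism $y\mapsto-Jy^tJ^{-1}$ of $\fsl_n$ has finite order, and its fixed subalgebra is $\fsp_6\times\fso_{n-6}$. It differs from the action of an element of $G(\cO)$ by an element of $\mathrm{PGL}_n(\cO)$. After enlarging $E$ again, it is therefore induced by some $g\in G(\cO)$.

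In both cases $\fk'$ is an ideal of $(\fg')^g$. After conjugation, a positive multiple $m\theta$ of its grading element is the derivative of a cocharacter $\mu$ of $G$ over $\cO$ which commutes with $g$.

Choose a character $\chi:\Gal_K\to\cO^\times$ whose Weil--Deligne representation is unramified with $\Phi=q^{1/m}$. If $l\neq p$, then $q$ is a unit and we take $\chi$ unramified. If $l=p$, we take $K$ of degree divisible by $m$, and let $\chi$ be a suitable unramified twist of the $([K:\Q_p]/m)$th power of a Lubin--Tate character. Let $\rho:\Gal_K\to G(\cO)$ be the product of $\mu\circ\chi$ and the unramified representation which sends Frobenius to $g$. It is unramified if $l\ne p$ and crystalline if $l=p$, and it defines a point $x$ of the deformation space of its own reduction and type. Here $\tau=1$, $N=0$ and $\Phi=g\mu(q^{1/m})$. This element acts semisimply on $\fg'$, and $\fk(D_x)\cap\fg'$ is $(\fg')^g$, graded by $\theta$. The lemma follows.
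\end{proof}

\begin{thm}\label{thm:negative}
Fix $l$ and $p$. If $G$ fails the condition of Theorem~\ref{thm:C}(1), then some $X$ is not slc. If it fails that of Theorem~\ref{thm:C}(2), then some $X$ is not seminormal. As $G$ runs through the groups $\Sp_{2n}$, the embedding dimensions of the schemes $X$ at points of codimension one are unbounded.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:realise} to the gradings of Proposition~\ref{prop:large}. The local model at $x$ is $\cC(\fk')\times\cC(\fk'')$, at a point of $\{0\}\times\cC(\fk'')$. The second factor is generically smooth, and the non-slc and non-seminormal loci are closed. So a failure of either property at $0\in\cC(\fk')$ gives a failure along all of $\{0\}\times\cC(\fk'')$, and hence at $x$.

For the last assertion we have $\fk''=0$. As in the proof of Theorem~\ref{thm:condX}(2), the singular point of Proposition~\ref{prop:large}(3) corresponds under \eqref{eq:transfer} to a point of codimension one of $X$. Regular local homomorphisms between one-dimensional rings preserve embedding dimension.
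\end{proof}

\section{General linear and unitary groups}\label{s:GLn}

\subsection{The group $\GL_n$}
Let $G=\GL_n$, and write $D_x^{\sss}=\bigoplus_iD_i^{\oplus m_i}$ with the $D_i$ indecomposable and pairwise non-isomorphic. Then
\[S_x=\prod_i\GL_{m_i},\qquad M_x=\bigoplus_{i,j}H^2(D_i^\vee\otimes D_j)\otimes\Hom(k^{m_i},k^{m_j}).\]
By the proof of Proposition~\ref{prop:small}(2), the weights of $M_x$ are nonzero and pairwise independent. So $H^2(D_i^\vee\otimes D_j)\oplus H^2(D_j^\vee\otimes D_i)$ has dimension at most one, and vanishes if $i=j$. Say that $i$ and $j$ are \emph{linked} if it is nonzero; this is Zelevinsky's linkage of segments.

\begin{cor}\label{cor:GLn}
If $G=\GL_n$, then $X$ is seminormal. It is slc at $x$ if and only if
\[\sum_{\{i,j\}\ \mathrm{linked}}n_in_j<\sum_i\frac{n_i(n_i+1)}2\]
for every nonzero tuple of integers $0\le n_i\le m_i$. If all $m_i=1$, this says that the graph of linked pairs has no cycle.
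\end{cor}
\begin{proof}
The first assertion is part of Theorem~\ref{thm:positive}. Let $\epsilon_a$ be the coordinates on the diagonal torus of $S_x$. All roots of $S_x$ and weights of $M_x$ have the form $\epsilon_a-\epsilon_b$. A subtorus $T'$ partitions the coordinates according to their restrictions to it. Replacing $T'$ by the largest torus with the same partition changes neither $M_x^{T'}$ nor $Z_B(T')$, so it suffices to test Theorem~\ref{thm:A}(3) on these largest tori. Both sides are then sums over the parts. A part containing $n_i$ coordinates from $\GL_{m_i}$ contributes $\sum_{\{i,j\}\ \mathrm{linked}} n_in_j$ to the left, and $\sum_in_i(n_i+1)/2-1$ to the right. Singletons contribute zero to both, and the criterion follows.
\end{proof}

\begin{rem}
The bound $h(\bv)<2$ in Theorem~\ref{thm:positive}(3) is optimal. If $\varepsilon$ is the cyclotomic character, then $1^{\oplus2}\oplus\varepsilon^{\oplus3}\oplus(\varepsilon^2)^{\oplus2}$ has $h(\bv)=2$, and both sides of the inequality in Corollary~\ref{cor:GLn} equal $12$ for the tuple $(2,3,2)$.
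\end{rem}

\begin{rem}
Regularity of the Hodge type does not restore semi-log canonicity. Take $K=\Q_p$ and $l=p$. Let $\varphi$ act on $E^6$ with eigenvalues $p,p^2,p^2,p^3,p^3,p^4$, and with one Jordan block for each distinct eigenvalue. There are finitely many $\varphi$-stable subspaces, so we can choose a filtration with jumps $0,\dots,5$ in general position with respect to all of them. Stable subspaces of dimensions $1,\dots,6$ then have Hodge numbers $0,1,3,6,10,15$, and Newton numbers at least $1,3,5,8,11,15$, with equality for the whole space. This filtered module is weakly admissible, so it comes from a crystalline representation with consecutive Hodge--Tate weights. The corresponding point is not slc, since both sides of the inequality equal $8$ for the tuple $(1,2,2,1)$.
\end{rem}

\subsection{The group $\mathcal G_n$}
Deformations of polarised representations take values in the group $\mathcal G_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$, in which $\jmath$ acts on $\fsl_n$ by minus the transpose \cite[\S5.1]{BG}. Let $F/F^+$ be a CM extension, and let $K$ be the completion of $F^+$ at a finite place.

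\begin{cor}
The generic fibres of the $\mathcal G_n$-valued deformation rings for $K$ are slc if $n\le5$, and are seminormal for all $n$ if the place splits in $F$. If $n\ge6$ and the place is inert and prime to $l$, then some of them are not seminormal.
\end{cor}
\begin{proof}
The first two assertions follow from Theorem~\ref{thm:positive}, since at a split place the representations take values in $\GL_n\times\GL_1$. For the last, use the second case of Lemma~\ref{lem:realise}, as in the proof of Theorem~\ref{thm:negative}. The representation constructed there is unramified and sends Frobenius outside $\mathcal G_n^\circ$, as is required at an inert place.
\end{proof}

\begin{thebibliography}{DHKM}

\bibitem[All16]{All} P.~B. Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. \textbf{165} (2016), 2407--2460.

\bibitem[Bal12]{Bal} S.~Balaji, \emph{$G$-valued potentially semi-stable deformation rings}, Ph.D. thesis, University of Chicago, 2012.

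\bibitem[BCHN]{BCHN} D.~Ben-Zvi, H.~Chen, D.~Helm, and D.~Nadler, \emph{Between coherent and constructible local Langlands correspondences}, arXiv:2302.00039.

\bibitem[Bel16]{Bel} R.~Bellovin, \emph{Generic smoothness for $G$-valued potentially semi-stable deformation rings}, Ann. Inst. Fourier \textbf{66} (2016), 2565--2620.

\bibitem[BG19]{BG} R.~Bellovin and T.~Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory \textbf{13} (2019), 333--378.

\bibitem[BH93]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[BMIY]{BMIY} A.~Bertoloni Meli, N.~Imai, and A.~Youcis, \emph{The Jacobson--Morozov morphism for Langlands parameters in the relative setting}, arXiv:2203.01768.

\bibitem[BP]{BP} J.~Booher and S.~Patrikis, \emph{$G$-valued Galois deformation rings when $\ell\ne p$}, arXiv:1708.07434.

\bibitem[Bud21]{Bud} N.~Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. IMRN (2021), 11782--11817.

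\bibitem[DHKM]{DHKM} J.-F. Dat, D.~Helm, R.~Kurinczuk, and G.~Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.

\bibitem[Doh08]{Doh} D.~C. Doherty, \emph{Singularities of generic projection hypersurfaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2407--2415.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fun]{Fun} D.~Funck, \emph{The geometry of the unipotent component of the moduli space of Weil--Deligne representations}, arXiv:2302.07789.

\bibitem[FuS]{FuS} D.~Funck and J.~Shotton, \emph{Singularities of Steinberg deformation rings}, arXiv:2409.17812.

\bibitem[Gee11]{Gee} T.~Gee, \emph{Automorphic lifts of prescribed types}, Math. Ann. \textbf{350} (2011), 107--144.

\bibitem[GKM98]{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

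\bibitem[GN10]{GN} D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. \textbf{10} (2010), 65--137.

\bibitem[GT80]{GT} S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math. \textbf{40} (1980), 325--365.

\bibitem[Han]{Han} D.~Hansen, \emph{Beijing notes on the categorical local Langlands conjecture}, arXiv:2310.04533.

\bibitem[HH20]{HH} U.~Hartl and E.~Hellmann, \emph{The universal family of semistable $p$-adic Galois representations}, Algebra Number Theory \textbf{14} (2020), 1055--1121.

\bibitem[Kas90]{Kas} V.~V. Kashin, \emph{Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups} (Russian), Problems in group theory and homological algebra, Yaroslavl, 1990, 141--159.

\bibitem[Kis08]{Kis} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

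\bibitem[KK10]{KK} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kno94]{Kno} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kos63]{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LV83]{LV} D.~Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Mus02]{Mus} M.~Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

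\bibitem[PR01]{PR} D.~Panyushev and G.~R\"ohrle, \emph{Spherical orbits and abelian ideals}, Adv. Math. \textbf{159} (2001), 229--246.

\bibitem[Sho]{Sho} J.~Shotton, \emph{Irreducible components of the moduli space of Langlands parameters}, arXiv:2302.10125.

\bibitem[Tim11]{Tim} D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci., vol. 138, Springer, 2011.

\bibitem[Vin76]{Vin76} E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR Izv. \textbf{10} (1976), 463--495.

\bibitem[Vin79]{Vin79} E.~B. Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra} (Russian), Trudy Sem. Vektor. Tenzor. Anal. \textbf{19} (1979), 155--177.

\bibitem[Wan]{Wan} S.~Wang, \emph{On the Emerton--Gee stack of potentially semistable representations}, arXiv:2608.07936.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

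\end{thebibliography}
\end{document}
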